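\documentclass[11pt]{amsart}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\1}{\mathbf{1}}

\title[An oracle inequality for the conditional density]
{An elementary proof of an oracle inequality for the conditional density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sart's oracle inequality for selecting a conditional
density from a countable family, under a Hellinger loss weighted by the unknown
law of the design. The estimator is unchanged and no assumption is added. The
proof bounds the Laplace transform of the test statistic directly, by means of
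two algebraic identities and the inequality $1+t\le e^t$. It needs neither the
mean nor the variance of the statistic, and no concentration inequality. It also
gives explicit constants and allows a smaller penalty than the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ independent copies $(X_i,Y_i)$ of a random pair $(X,Y)$ with values
in $\XX\times\YY$. Assume that, given $X=x$, the variable $Y$ has a density
$s(x,\cdot)$ with respect to a known $\sigma$-finite measure $\mu$. The goal is
to estimate $s$ on a measurable rectangle $A=A_1\times A_2$. The law $P_X$ of
$X$ is unknown and arbitrary, and the loss is
\[
h^2(f,g)=\frac12\int_A\left(\sqrt{f(x,y)}-\sqrt{g(x,y)}\right)^2
\d P_X(x)\d\mu(y).
\]
The main theorem of \citet{Sart2017} shows how to select, from any countable
family of candidates, a function that is nearly as close to $s$ as the best one,
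up to a complexity term. The results of that paper on hold-out and on model
selection are deduced from it.

The selection rule compares the candidates two by two with a statistic $T$,
which was introduced by \citet{Baraud2011} and adapted to transition densities
by \citet{Sart2014}. The analysis in \citet{Sart2017} follows Baraud's. The mean
of $T$ is bounded through a decomposition of the Hellinger distance and a
concavity argument. The second moments of the two parts of $T$ are bounded
separately, and Bernstein's inequality is applied. Union bounds over candidates
and over pairs of candidates then give a two-sided control of the selection
criterion.

Later work on related statistics also goes through a mean bound, a variance
bound and a concentration inequality. This is the case for the
$\rho$-estimators of \citet{BBS2017} and \citet{BB2018}, which handle much
larger models than those considered here, and in the second paper conditional
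distributions as well. It is also the case for the test of \citet{Suresh2021}
and for the PAC-Bayesian bounds of \citet{KA2026}.

We replace these three steps by one computation. The statistic $T(f,f')$ involves
$\sqrt{(f+f')/2}$, and all we use about this quantity is that it lies in the
middle half of the interval with endpoints $\sqrt f$ and $\sqrt{f'}$. This lets
us bound $T$ by a statistic that is rational in $\sqrt f$ and $\sqrt{f'}$. The
inequality $e^z\le 1/(1-z)$ keeps it rational after exponentiation, and
completing one square then bounds its Laplace transform. The oracle inequality
follows by summing this bound over $f'$, with $f$ fixed.

Several ideas are borrowed. Exponential bounds for ratios of two linear
combinations of $\sqrt f$ and $\sqrt{f'}$ are the basis of the tests between
Hellinger balls of \citet{Birge1984,Birge2013}. Those tests define different
estimators, but a ratio of this kind appears below as an upper bound. The square
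that we complete is of the same type as the one in the variational formula of
\citet{Baraud2011}. Comparing the estimator with one fixed candidate is the
usual argument of $\rho$-estimation \citep{BBS2017,BB2018}, and summing
exponential moments against weights goes back at least to \citet{BC1991}. What
is new, to our knowledge, is the direct proof of
Proposition~\ref{propLaplace}.

Section~\ref{SectionSelection} recalls the procedure and states the results.
Section~\ref{SectionProofs} contains the proofs, which rely on none of the
papers above.

Throughout, all functions and estimators are measurable and $0/0=0$. We write
$\1_A$ for the indicator of $A$. The set $\mathcal{L}(A,\mu)$ consists of the
functions $f:\XX\times\YY\to[0,+\infty)$ that vanish outside $A$ and satisfy
$\int f(x,y)\d\mu(y)\le1$ for all $x$. Integrals in $y$ are taken over $\YY$.

\section{Selection among countably many candidates}\label{SectionSelection}

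\subsection{Selection rule and main theorem}

Fix a non-empty, finite or countable set $S\subset\mathcal{L}(A,\mu)$ and
weights $\bar\Delta:S\to[1,+\infty)$ with
$\sum_{f\in S}e^{-\bar\Delta(f)}\le1$. Sart's statistic is, for
$f,f'\in\mathcal{L}(A,\mu)$,
\begin{align*}
T(f,f')={}&\frac1n\sum_{i=1}^n
\frac{\sqrt{f'}-\sqrt f}{\sqrt{f+f'}}(X_i,Y_i)\\
&+\frac1n\sum_{i=1}^n\int
\left[\frac{\sqrt{f+f'}\,\bigl(\sqrt{f'}-\sqrt f\bigr)}{2}
+\frac{f-f'}{\sqrt2}\right](X_i,y)\d\mu(y).
\end{align*}
It satisfies $T(f,f')=-T(f',f)$ and $|T(f,f')|\le3$. Given $L>0$, the criterion
is
\[
\gamma(f)=\sup_{f'\in S}\left\{T(f,f')-L\frac{\bar\Delta(f')}{n}\right\},
\]
and the estimator is any $\hat s\in S$ for which
\begin{equation}\label{eqCriterion}
\gamma(\hat s)+L\frac{\bar\Delta(\hat s)}{n}
\le\inf_{f\in S}\left\{\gamma(f)+L\frac{\bar\Delta(f)}{n}\right\}+\frac1n .
\end{equation}
The infimum is finite, and it is non-negative because $T(f,f)=0$, so such
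estimators exist.

\begin{thm}\label{thmMain}
Let $L\ge L_0=4\sqrt2$ and
\[
R=\inf_{f\in S}\left\{202\,h^2(s,f)+22\,L\frac{\bar\Delta(f)}{n}\right\}.
\]
Every estimator $\hat s\in S$ satisfying \eqref{eqCriterion} obeys
\begin{equation}\label{eqMain}
\E\left[e^{n h^2(s,\hat s)/80}\right]\le e^{nR/80}.
\end{equation}
Consequently, $\E\left[h^2(s,\hat s)\right]\le R$ and, for all $\xi>0$,
\[
\P\left[h^2(s,\hat s)\le R+80\,\xi\right]\ge1-e^{-n\xi}.
\]
\end{thm}

\noindent\textbf{Remarks.} Since
$R\le202\inf_{f\in S}\{h^2(s,f)+L\bar\Delta(f)/n\}$, this contains Theorem~1 of
\citet{Sart2017}, whose unspecified universal constants may be taken as
$C_1=C_3=202$ and $C_2=80$. In that paper $P_X$ is written $f_X\cdot\nu$ for a
$\sigma$-finite measure $\nu$, which gives the same loss $h$.

We have not optimised the constants. The original proof requires $L>33$, whereas
$L_0<6$. On the other hand, it gives a smaller factor in front of $h^2(s,f)$
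when $L$ is large.

\subsection{An exponential moment bound}

The theorem rests on the following inequality for a single pair of candidates.

\begin{prop}\label{propLaplace}
For all $f,f'\in\mathcal{L}(A,\mu)$,
\[
\E\left[e^{nT(f,f')/L_0}\right]
\le\exp\left(\frac{5n}{2}\,h^2(s,f)-\frac{n}{20}\,h^2(f,f')\right).
\]
\end{prop}

Thus a candidate $f'$ is very unlikely to be preferred to $f$ when it is much
farther from $f$ than $s$ is.

\section{Proofs}\label{SectionProofs}

\subsection{Proof of Theorem~\ref{thmMain}}

Fix $f\in S$ and set
\[
W=\sup_{f'\in S}\left\{T(f,f')-L\frac{\bar\Delta(f')}{n}
+\frac{L_0}{20}\,h^2(f,f')\right\},
\]
so that $\gamma(f)\le W$. Bounding the supremum of the exponentials by their
sum, and using $L\ge L_0$ and Proposition~\ref{propLaplace}, we get
\begin{equation}\label{eqW}
\E\left[e^{nW/L_0}\right]
\le\sum_{f'\in S}e^{-\bar\Delta(f')}\,e^{5nh^2(s,f)/2}
\le e^{5nh^2(s,f)/2}.
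\end{equation}
Now take $f'=\hat s$ in the definition of $W$. By the antisymmetry of $T$, the
definition of $\gamma(\hat s)$ and \eqref{eqCriterion}, in this order,
\begin{align*}
\frac{L_0}{20}\,h^2(f,\hat s)
&\le W+T(\hat s,f)+L\frac{\bar\Delta(\hat s)}{n}\\
&\le W+\gamma(\hat s)+L\frac{\bar\Delta(f)}{n}+L\frac{\bar\Delta(\hat s)}{n}\\
&\le W+\gamma(f)+2L\frac{\bar\Delta(f)}{n}+\frac1n
\;\le\;2W+3L\frac{\bar\Delta(f)}{n}.
\end{align*}
As $h^2(s,\hat s)\le2h^2(s,f)+2h^2(f,\hat s)$ and $120/L_0\le22$,
\[
h^2(s,\hat s)\le80\,\frac{W}{L_0}+2h^2(s,f)+22\,L\frac{\bar\Delta(f)}{n}.
\]
Multiply by $n/80$, exponentiate and apply \eqref{eqW}. Taking the infimum over
$f\in S$ in the resulting bound gives \eqref{eqMain}. The last two assertions
follow from Jensen's and Markov's inequalities.\qed

\subsection{Proof of Proposition~\ref{propLaplace}}

Let $u=\sqrt f$, $v=\sqrt{f'}$, $w=\sqrt s\,\1_A$, and
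\[
r=\sqrt{\frac{u^2+v^2}{2}},\qquad
\delta=\frac{v-u}{8},\qquad
p=\frac{3u+v}{4}=u+2\delta .
\]
Since $\sqrt{f+f'}=\sqrt2\,r$ and $f-f'=-8\delta(u+v)$, the definition of $T$
reads
\begin{equation}\label{eqT}
\frac{nT(f,f')}{L_0}=\sum_{i=1}^n\left\{\frac{\delta}{r}(X_i,Y_i)
+\int\bigl[\delta\,(r-u-v)\bigr](X_i,y)\d\mu(y)\right\}.
\end{equation}
The pointwise inequalities \eqref{eqMiddle} and \eqref{eqSquare} below are
trivial where $u=v=0$. We check them where $u+v>0$, so that $r$, $p$ and
$u+\delta=(7u+v)/8$ are positive.

\medskip
\noindent\emph{Step 1: removing $r$.}
The identity
\[
16\,(r^2-p^2)=(v-u)(u+7v)
\]
shows that $\delta r\ge\delta p$. Exchanging $u$ and $v$ changes $\delta$ into
$-\delta$ and $p$ into $u+v-p$, so $\delta r\le\delta(u+v-p)$ as well. Hence
\begin{equation}\label{eqMiddle}
\frac{\delta}{r}\le\frac{\delta}{p}
\qquad\text{and}\qquad
\delta\,(r-u-v)\le-\delta p .
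\end{equation}
The $i$th term of \eqref{eqT} is therefore at most $z(X_i,Y_i)+c(X_i)$, where
\[
z=\frac{\delta}{p}\qquad\text{and}\qquad
c(x)=-\int(\delta p)(x,y)\d\mu(y).
\]

\medskip
\noindent\emph{Step 2: integrating in $Y$.}
We have $e^{-z}\ge1-z=(u+\delta)/p>0$, whence $e^z-1\le\delta/(u+\delta)$.
Completing the square,
\begin{equation}\label{eqSquare}
\begin{aligned}
w^2(e^z-1)\le\frac{w^2\delta}{u+\delta}
&=(w-u)^2+u\delta-\frac{u\,(w-u-\delta)^2}{u+\delta}\\
&\le(w-u)^2+\delta p-2\delta^2 .
\end{aligned}
\end{equation}
As $z$ vanishes outside $A$, integrating this with respect to $\mu$ yields
\begin{equation}\label{eqConditional}
\E\bigl[e^{z(X,Y)}\bigm|X\bigr]\le1-c(X)+a(X)-b(X),
\end{equation}
where $a(x)=\int(w-u)^2(x,y)\d\mu(y)$ and $b(x)=2\int\delta^2(x,y)\d\mu(y)$.
These two functions are non-negative, with
\[
\E[a(X)]=2h^2(s,f)\qquad\text{and}\qquad\E[b(X)]=h^2(f,f')/16 .
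\]

\medskip
\noindent\emph{Step 3: integrating in $X$.}
We have $32\,\delta p=v^2+2uv-3u^2$, and the integrals in $y$ of $u^2$, $uv$ and
$v^2$ lie in $[0,1]$. Thus $|c|\le3/32<1/5$, and $4/5\le e^c\le5/4$. Multiplying
\eqref{eqConditional} by $e^{c(X)}$ and using $(1-c)e^c\le1$, we obtain
\[
\E\left[e^{z(X,Y)+c(X)}\right]
\le1+\frac54\,\E[a(X)]-\frac45\,\E[b(X)]
=1+\frac52\,h^2(s,f)-\frac1{20}\,h^2(f,f').
\]
The proposition follows from Step 1, the independence of the pairs $(X_i,Y_i)$
and $1+t\le e^t$.\qed

\medskip
\noindent\textbf{Remark.} Both proofs remain valid, with the same constants, if
$r$ in \eqref{eqT} is replaced by any symmetric function of $(u,v)$ lying between
$(3u+v)/4$ and $(u+3v)/4$. For $r=(u+v)/2$ and candidates that integrate to one
in $y$, the integrals in \eqref{eqT} vanish, and $T$ becomes a multiple of the
statistic $\sum_{i}\frac{v-u}{v+u}(X_i,Y_i)$ of \citet{BB2018}.

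\end{document}
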